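\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\divergence}{\operatorname{div}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\mm{\mathfrak{m}}

\begin{document}

\title[Exact nodal counts]{Exact nodal counts on sub-Riemannian manifolds and solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many nodal domains a linear combination of the first $k$ eigenfunctions can have when no small oscillations are discarded. On flat tori and round spheres the answer is $O(k)$. We prove that this bound fails on \emph{every} closed equiregular sub-Riemannian manifold of step at least two. On every nilmanifold other than a torus it fails by a power of $k$, for every left-invariant Riemannian or sub-Riemannian metric. On Riemannian Sol-manifolds the count reaches $\exp(ck^{1/3}\log k)$, so no polynomial bound holds even for locally homogeneous metrics. Together with a polynomial upper bound on Heisenberg $3$-manifolds, this shows that the growth of the nodal count distinguishes flat, Nil and Sol torus bundles.
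\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Coarse versions of Courant's theorem bound the number of nodal domains of a sum of eigenfunctions, provided that shallow domains are ignored. This article asks when that proviso is necessary. It is known to be necessary for certain specially constructed smooth metrics. We show that it is necessary for all equiregular sub-Riemannian metrics of step at least two, and for some of the most symmetric Riemannian ones.

\subsection{The Courant--Herrmann problem}

Let $(M,\xi,g)$ be a closed connected equiregular sub-Riemannian manifold of dimension $n$, step $s$ and homogeneous dimension $Q$. The Riemannian case is $\xi=TM$, $s=1$, $Q=n$. Fix a measure $\mu$ with a smooth positive density and let $P=-\divergence_\mu\circ\nabla^\xi$ be the sub-Laplacian. Denote by $\F_\lambda$ the real span of the eigenfunctions of $P$ with eigenvalues at most $\lambda$. By Weyl's law, due in this setting to M\'etivier \cite{Metivier}, the number $k=\dim\F_\lambda$ is of order $\lambda^{Q/2}$.

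Let $m(f)$ be the number of nodal domains of $f$, i.e. of connected components of $\{f\neq0\}$. Let $m_\delta(f)$ be the number of those on which $\max|f|>\delta$. We are interested in
$$\mm(\lambda)=\sup_{f\in\F_\lambda}m(f),\qquad \mm_\delta(\lambda)=\sup_{f\in\F_\lambda,\ \|f\|_{L^2}=1}m_\delta(f).$$
The Courant--Herrmann conjecture asserted that $\mm(\lambda)\le k$. It was disproved by Viro, see \cite{Viro,Arnold,BH18}. Its order-of-magnitude version is
\begin{equation}\label{eq:CH}
\mm(\lambda)\le C(\lambda+1)^{\frac Q2}.
\end{equation}
This holds on flat tori and round spheres, where $\F_\lambda$ consists of polynomials of degree $O(\sqrt\lambda)$, see \cite{Warren,BCH}. It fails for the smooth metrics constructed in \cite{BLS,BCH}, for which $\mm(\lambda)$ is infinite. For real-analytic metrics such behaviour is excluded by subanalytic geometry, see \cite{Koirala} for surfaces, but that argument gives no rate of growth.

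The coarse count behaves better. On every closed Riemannian manifold, $\mm_\delta(\lambda)\le C_\delta(\lambda+1)^{n/2}$, and the order in $\lambda$ is sharp \cite{BPPPSS}. Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SRS} proved that on lattice quotients of Carnot groups, for $\varepsilon>0$ in a sequence tending to zero,
\begin{equation}\label{eq:SRS}
\mm_\delta(\lambda)\le C_\varepsilon\,\delta^{-2\varepsilon}(\lambda+1)^{\frac Q2(1+\varepsilon)}.
\end{equation}
They conjectured that $\mm_\delta(\lambda)\le C_\delta(\lambda+1)^{Q/2}$ on all closed equiregular manifolds. Nilmanifolds are the sub-Riemannian counterparts of flat tori, so one might expect \eqref{eq:CH} to hold on them, with no threshold at all. The examples of \cite{BLS,BCH} say nothing about this, since they rely on non-analytic metrics.

\subsection{General equiregular structures}

Our first result settles \eqref{eq:CH} for all equiregular structures which are not Riemannian.

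\begin{thrm}\label{Thm:General}
Assume that $s\ge2$. For every $A>0$ there exists $\delta>0$ such that
$$\mm_\delta(\lambda)\ge A\lambda^{\frac Q2}$$
for all sufficiently large $\lambda$. In particular $\mm(\lambda)/\dim\F_\lambda\to\infty$ as $\lambda\to\infty$.
\end{thrm}

No assumption is made on the metric or on the measure. The theorem applies, for instance, to every closed contact sub-Riemannian manifold, including the standard CR spheres. It does not contradict the conjecture of \cite{SRS}, but it shows that the conjectured constant $C_\delta$ must always tend to infinity as $\delta\to0$.

\subsection{Nilmanifolds}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, let $\Gamma<G$ be a lattice and let $N=\Gamma\backslash G$. Let $V\subset\g$ be a subspace which generates $\g$, with a scalar product and an orthonormal basis $\{X_a\}$. These data define an equiregular structure on $N$, whose sub-Laplacian for the Haar measure is $P=-\sum X_a^2$. The choice $V=\g$ gives all left-invariant Riemannian metrics. Taking $V$ to be the first layer of a stratification gives the setting of \eqref{eq:SRS}.

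\begin{thrm}\label{Thm:Nil}
If $G$ is not abelian, there exists $c>0$ such that for all sufficiently large $\lambda$
$$\mm(\lambda)\ge c\,\lambda^{\frac{Q+1}{2}}.$$
Consequently, \eqref{eq:CH} holds on $N$ if and only if $N$ is a flat torus.
\end{thrm}

Thus the number of nodal domains exceeds the number of available coefficients by a power. By \eqref{eq:SRS}, in the Carnot case almost all of these domains are shallower than any fixed negative power of $\lambda$. In dimension three we also prove an upper bound.

\begin{thrm}\label{Thm:Upper}
If $G$ is the three-dimensional Heisenberg group, there exists $C$ such that $\mm(\lambda)\le C(\lambda+1)^C$ for all $\lambda\ge0$.
\end{thrm}

\subsection{Sol-manifolds}

Let $h>0$, let $A=\operatorname{diag}(e^h,e^{-h})$ and let $\mathcal L\subset\R^2$ be a lattice with $A\mathcal L=\mathcal L$. Put $T^2=\R^2/\mathcal L$. The corresponding \emph{Sol-manifold} is
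$$M_A=(T^2\times\R)\big/\,(v,z)\sim(Av,z+h).$$
The number $h$ is the topological entropy of the monodromy $A$. Writing $v=(x,y)$, consider
\begin{equation}\label{eq:Sol}
P=-\partial_z^2-\alpha e^{2z}\partial_x^2-2\beta\,\partial_x\partial_y-\gamma e^{-2z}\partial_y^2,\qquad\alpha,\gamma>0,\quad\beta^2\le\alpha\gamma.
\end{equation}
For $\beta^2<\alpha\gamma$ this is the Laplace--Beltrami operator of a locally homogeneous metric, see \cite{BDV}. For $\beta^2=\alpha\gamma$ it is a locally homogeneous contact sub-Laplacian.

\begin{thrm}\label{Thm:Sol}
For every operator \eqref{eq:Sol} on $M_A$,
$$\liminf_{\lambda\to\infty}\frac{\log\mm(\lambda)}{\sqrt\lambda\,\log\lambda}\ge\frac h\pi.$$
\end{thrm}

Combining the last three theorems with Weyl's law gives the following picture. It parallels the growth of the fundamental groups, which are abelian, nilpotent and of exponential growth, respectively.

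\begin{cor}
For the above Riemannian metrics and large $k=\dim\F_\lambda$,
$$
\begin{array}{ll}
ck\le\mm(\lambda)\le Ck&\text{on flat $3$-tori},\\[2pt]
ck^{4/3}\le\mm(\lambda)\le k^C&\text{on Heisenberg $3$-manifolds},\\[2pt]
\exp(ck^{1/3}\log k)\le\mm(\lambda)&\text{on Sol-manifolds}.
\end{array}
$$
\end{cor}

\subsection{The method and its limits}

On the manifolds of Theorems \ref{Thm:Nil} and \ref{Thm:Sol}, a single eigenfunction has infinitely many Fourier modes along certain subtori, because the monodromy has infinite orbits. A combination of eigenfunctions can cancel many of the low modes on one such subtorus. What remains oscillates there much faster than the eigenvalue suggests. Other eigenfunctions then cut a thin neighbourhood of the subtorus into small boxes. Packing oscillations into ever thinner neighbourhoods is reminiscent of the Cornalba--Shiffman counterexample to the transcendental B\'ezout problem \cite{CS}.

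On Sol-manifolds we use the separation of variables from \cite{BDV}. To control the surviving modes we combine the log-concavity theorem of Brascamp and Lieb \cite{BL} with Gelfand's fermionic determinant, which was originally proposed as a way to \emph{prove} the Courant--Herrmann conjecture in dimension one \cite{Arnold,BH20}. Theorem \ref{Thm:General} is obtained by transplanting a construction from the tangent groups. Theorem \ref{Thm:Upper} is an application of Khovanskii's theory \cite{Khovanskii}.

We do not determine the exact order of $\mm(\lambda)$ in any non-flat case. We also do not know whether Theorem \ref{Thm:Upper} extends to all nilmanifolds.

\section{Clustering of nodal domains}\label{Section_Clustering}

\subsection{Adapted bases}

Let $G$ be a non-abelian simply connected nilpotent Lie group of dimension $n$, with $V$ and $P$ as above. We identify $\g$ with the left-invariant vector fields and put $b=\dim\g/[\g,\g]$. Given a basis $E_1,\dots,E_n$ of $\g$, let $\mathfrak n_i=\Span(E_{i+1},\dots,E_n)$. We call the basis \emph{adapted} if
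$$[\g,\mathfrak n_{i-1}]\subset\mathfrak n_i\ \text{ for all }i,\qquad\mathfrak n_b=[\g,\g],\qquad[\g,E_b]\not\subset\mathfrak n_{b+1}.$$
Let $G_i=G/\exp\mathfrak n_i$. The vector $E_i$ is central in $G_i$. The group $G_{b+1}$ has a one-dimensional commutator subgroup, and $E_b$ is not central in it. The operator $P$ descends to each $G_i$, where we keep the same notation. Functions on $G_i$ will be regarded as functions on $G$.

An adapted basis is \emph{compatible} with a lattice $\Gamma$ if, for every $i$, we have $\exp E_i\in\Gamma$ and the image $\Gamma_i$ of $\Gamma$ in $G_i$ is a lattice which meets $\exp\R E_i$ in $\exp\Z E_i$. Every lattice has a compatible basis. Indeed, take a strong Malcev basis which is strongly based on $\Gamma$ and passes through $[\g,\g]$, see \cite[Chapter 5]{CG}. Then permute its first $b$ vectors so that $E_b$ is not central in $G_{b+1}$.

Let $V^0=0$, $V^1=V$ and $V^{j+1}=V^j+[V,V^j]$, so that $[V^j,V^l]\subset V^{j+l}$ and $Q=\sum_j j(\dim V^j-\dim V^{j-1})$. Let $w_i$ be the least $j$ for which $E_i\in V^j+\mathfrak n_i$. The space $(V^j\cap\mathfrak n_{i-1})/(V^j\cap\mathfrak n_i)$ has dimension one if $w_i\le j$ and is zero otherwise. Hence $\dim V^j=\#\{i\mid w_i\le j\}$. Since also $V+[\g,\g]=\g$, we get
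\begin{equation}\label{eq:weights}
w_1+\dots+w_n=Q,\qquad w_1=\dots=w_b=1.
\end{equation}

\subsection{The clustering lemma}

For $p\in G$, consider the coordinates
$$\Psi_p(t)=p\exp(t_1E_1)\cdots\exp(t_nE_n),\qquad t\in\R^n.$$
A function on $G_i$ does not depend on $t_{i+1},\dots,t_n$. Let $S\subset G$. Let $\mathcal E$ be a real vector space of smooth functions on $G$ which contains the constants, and whose elements have bounded first-order left-invariant derivatives.

\begin{defn}\label{Def:Degree}
We say that $\mathcal E$ \emph{attains degree $D$ in the $i$-th variable along $S$} if the following holds. For every real polynomial $q$ of degree at most $D$ and every $\varepsilon>0$ there is $\eta_0>0$ such that, for each $0<\eta\le\eta_0$, some $f\in\mathcal E$ satisfies
$$\big|f\circ\Psi_p(0,\dots,0,\eta\sigma,t_{i+1},\dots,t_n)-q(\sigma)\big|\le\varepsilon$$
for all $p\in S$, $|\sigma|\le1$ and $|t_{i+1}|,\dots,|t_n|\le\eta_0$.
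\end{defn}

\begin{lem}\label{Lem:Cluster}
Assume that $\mathcal E$ attains an even degree $D_i\geq2$ in the $i$-th variable along $S$, for each $i$. For every $\rho>0$ there exist $f\in\mathcal E$ and $2^{-n}D_1\cdots D_n$ disjoint open boxes in $(-\rho,\rho)^n$ with the following property. For all $p\in S$ and each of the boxes, $f\circ\Psi_p\ge1$ on the boundary of the box and $f\circ\Psi_p\le-1$ at some point inside it.
\end{lem}

\begin{proof}
Let $q_i=3(1+T_{D_i})$, where $T_D$ is the Chebyshev polynomial of degree $D$. Then $q_i\ge0$ on $[-1,1]$. This interval splits into $D_i/2$ subintervals, such that $q_i$ equals $6$ at their endpoints and vanishes inside each of them.

Put $\varepsilon=\frac1{2n}$. Let $\eta_*$ be smaller than $1$, than $\rho$, and than the $n$ numbers $\eta_0$ given by Definition \ref{Def:Degree} for $q_i$ and $\varepsilon$. We choose $\eta_i\le\eta_*$ and $f_i\in\mathcal E$ for $i=n,n-1,\dots,1$, in this order. Suppose that $f_{i+1},\dots,f_n$ have been chosen. Their compositions with $\Psi_p$ are Lipschitz on $[-1,1]^n$, uniformly in $p$. Take $\eta_i$ so small that changing $t_i$ by at most $\eta_i$ changes each of them by at most $\varepsilon/n$. Then let $f_i$ be the function given by Definition \ref{Def:Degree} for $q_i$ and $\eta_i$. By construction,
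$$|f_i\circ\Psi_p(\eta_1\sigma_1,\dots,\eta_n\sigma_n)-q_i(\sigma_i)|\le2\varepsilon\qquad\text{for }\sigma\in[-1,1]^n.$$
In the variables $\sigma$, the function $f=f_1+\dots+f_n-3$ therefore differs from $\sum q_i(\sigma_i)-3$ by at most $1$. The products of the subintervals are the required boxes.
\end{proof}

If a function is positive on the boundary of an embedded box and negative somewhere inside, then the box contains one of its nodal domains. All our lower bounds come from this observation.

\section{Eigenfunctions on nilmanifolds}

Fix a lattice $\Gamma$ and a compatible basis, and let $N_i=\Gamma_i\backslash G_i$. Eigenfunctions of $P$ on $N_i$ lift to eigenfunctions on $N$ with the same eigenvalues. The flow of $E_i$ is a free circle action on $N_i$ of period one, and it commutes with $P$. For $\nu\in\Z$, let $\mathcal H_{i,\nu}$ be the space of smooth complex functions on $N_i$ with $E_iu=2\pi\mathrm i\nu u$.

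\subsection{Central directions}

\begin{lem}\label{Lem:Central}
There is $C$ such that for $R\ge1$ and $0\le\nu\le R^{w_i}$, the lowest eigenvalue of $P$ on $\mathcal H_{i,\nu}$ is at most $CR^2$.
\end{lem}

\begin{proof}
Choose a basis $F_1,\dots,F_i$ of the Lie algebra of $G_i$ and weights $v_1,\dots,v_i$ such that the image of each $V^j$ is spanned by the $F_a$ with $v_a\le j$. By the definition of $w_i$, we may take $F_i=E_i$ and $v_i=w_i$. Let $x_1,\dots,x_i$ be the exponential coordinates, in which the Haar measure is the Lebesgue measure. For a bump function $\chi$ with sufficiently small support,
$$\psi=e^{2\pi\mathrm i\nu x_i}\prod_{a<i}\chi(R^{v_a}x_a)$$
defines an element of $\mathcal H_{i,\nu}$.

At the point $x=\sum x_aF_a$, a vector field $U\in V$ is a fixed linear combination of the vectors $(\ad x)^lU$, $l\geq 0$. These do not involve $x_i$, since $F_i$ is central. The coefficient of a monomial $x_{a_1}\cdots x_{a_l}$ lies in the image of $V^{1+v_{a_1}+\dots+v_{a_l}}$, and the monomial is $O(R^{-v_{a_1}-\dots-v_{a_l}})$ on the support of $\psi$. Hence $|Ux_a|\le CR^{1-v_a}$ on this support, for all $a\le i$. It follows that $|U\psi|\le CR$, so the Rayleigh quotient of $\psi$ is at most $CR^2$.
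\end{proof}

\subsection{A non-central direction}

Write $H=G_{b+1}$, $X=E_b$ and $Z=E_{b+1}$. The bracket in the Lie algebra $\h$ of $H$ has the form $[U,U']=\omega(U,U')Z$. Fix an eigenfunction $u\in\mathcal H_{b+1,1}$ of $P$. It is also an eigenfunction of the elliptic operator $P-Z^2$, so it is real-analytic. The next two lemmas show that $\F_\lambda$ can oscillate about $\lambda$ times along $X$, rather than $\sqrt\lambda$ times.

\begin{lem}\label{Lem:Ladder}
There is $C$ such that for every $j\geq 0$, the function $X^ju$ is a linear combination of eigenfunctions with eigenvalues at most $C(j+1)$.
\end{lem}

\begin{proof}
Let $V'$ be the image of $V$ in $\h$, so that $\h=V'+\R Z$. On $H$ we can write $P=-\sum Y_a^2$, where $\{Y_a\}$ is a basis of $V'$, which we declare to be orthonormal. For $U\in\h$, on $\mathcal H_{b+1,1}$ we have
$$[P,U]=-2\sum_a\omega(Y_a,U)\,Y_aZ=\mathrm iJU,\qquad\text{where}\quad JU=-4\pi\sum_a\omega(Y_a,U)Y_a.$$
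The map $J$ preserves $V'$, is skew-symmetric on it, and annihilates $Z$. Hence $\h\otimes\C$ is spanned by eigenvectors of $\mathrm iJ$ with real eigenvalues. If $\mathrm iJU=\tau U$, then $PU=U(P+\tau)$ on $\mathcal H_{b+1,1}$. Thus $X$ is a finite sum of operators which preserve $\mathcal H_{b+1,1}$ and shift eigenvalues by fixed amounts.
\end{proof}

\begin{lem}\label{Lem:Wronskian}
For every $D\geq 0$, the analytic function $W_D=\det(X^{j+l}u)_{0\le j,l\le D}$ on $H$ is not identically zero.
\end{lem}

\begin{proof}
Since $\exp X\in\Gamma_{b+1}$, the function $t\mapsto u(\exp(tX)x)$ has period one. Its Fourier coefficients
$$u_l(x)=\int_0^1u(\exp(tX)x)\,e^{-2\pi\mathrm ilt}\,dt$$
are analytic in $x\in H$, and $u_{l_0}\not\equiv0$ for some $l_0$. As $X$ is not central, there is $\gamma=\exp Y\in\Gamma_{b+1}$ with $r=\omega(X,Y)\ne0$. The number $r$ is an integer, because $\exp(rZ)$ is a commutator in $\Gamma_{b+1}$. From $\exp(tX)\gamma=\gamma\exp(tX)\exp(trZ)$ we get $u_l(\gamma x)=u_{l-r}(x)$. Therefore none of the functions $u_{l_0-jr}$, $j\in\Z$, vanishes identically. By Baire's theorem there is a point $x$ at which none of them vanishes.

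For this $x$ and some real $\theta$,
$$\varphi(t):=u(x\exp tX)=e^{\mathrm i\theta t}u(\exp(tX)x).$$
The last factor has infinitely many non-zero Fourier coefficients, so $\varphi$ satisfies no non-trivial linear differential equation with constant coefficients. Thus $\varphi,\varphi',\dots,\varphi^{(D)}$ are linearly independent analytic functions, and their Wronskian is not identically zero. This Wronskian is $W_D(x\exp tX)$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Nil}}

For an even integer $R\ge2$, let
\begin{equation}\label{eq:degrees}
D_i=R^{w_i}\ \text{ for }i\ne b,\qquad D_b=R^2.
\end{equation}
By \eqref{eq:weights}, $D_1\cdots D_n=R^{Q+1}$.

\begin{prop}\label{Prop:Degrees}
There exist $p\in G$ and $C$ such that, for every even $R$ and every $i$, the space $\F_{CR^2}$ attains degree $D_i$ in the $i$-th variable along $\Gamma p$.
\end{prop}

\begin{proof}
For all $i$ and $\nu\ge0$, fix an eigenfunction $u_{i,\nu}\in\mathcal H_{i,\nu}$ with the lowest eigenvalue. Bony's unique continuation theorem \cite{Bony} states that, for a H\"ormander sum of squares with analytic coefficients on a connected manifold, an eigenfunction cannot vanish on an open set. By this theorem, Lemma \ref{Lem:Wronskian} and Baire's theorem, there is $p\in G$ at which all the functions $u_{i,\nu}$ and $W_D$ are non-zero. Since these functions are $\Gamma$-invariant, it is enough to check Definition \ref{Def:Degree} at $p$.

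Let $i\ne b$. We have
$$u_{i,\nu}\circ\Psi_p(0,\dots,0,t_i,\dots,t_n)=e^{2\pi\mathrm i\nu t_i}u_{i,\nu}(p).$$
By Lemma \ref{Lem:Central}, every real trigonometric polynomial in $t_i$ of degree at most $D_i$ is therefore the restriction of an element of $\F_{CR^2}$ to $\{t_1=\dots=t_{i-1}=0\}$. If $\deg q\le D_i$, this applies to $q\big(\frac{\sin2\pi t_i}{2\pi\eta}\big)$. At $t_i=\eta\sigma$ the latter tends to $q(\sigma)$ as $\eta\to0$, uniformly for $|\sigma|\le1$.

Now let $i=b$ and $\deg q\le D=R^2$. Since $W_D(p)\ne0$, there is a function $U_\eta=\sum_{j\le D}c_jX^ju$ for which the degree-$D$ Taylor polynomial of $t\mapsto U_\eta(p\exp tX)$ at zero equals $q(t/\eta)$. Its coefficients satisfy $c_j=O(\eta^{-D})$ as $\eta\to0$. Hence the Taylor remainder at $t=\eta\sigma$ is $O(\eta)$, and
$$U_\eta\circ\Psi_p(0,\dots,0,\eta\sigma,t_{b+1},\dots,t_n)=e^{2\pi\mathrm it_{b+1}}\big(q(\sigma)+O(\eta)\big).$$
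The real part is arbitrarily close to $q(\sigma)$ when $\eta$ and $t_{b+1}$ are small. By Lemma \ref{Lem:Ladder}, $\re U_\eta\in\F_{CR^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Nil}]
Take $\rho$ so small that $\Psi_p$ embeds $[-\rho,\rho]^n$ into $N$. Proposition \ref{Prop:Degrees} and Lemma \ref{Lem:Cluster} give $\mm(CR^2)\ge2^{-n}R^{Q+1}$ for every even $R$, which proves the lower bound.

If $G$ is abelian, then $N$ is a flat torus. In coordinates $x\in\R^n/\Z^n$, the substitution $y_j=\tan\pi x_j$ turns $f\in\F_\lambda$ into a positive function times a polynomial of degree $O(\sqrt\lambda)$. The complement of the zero set of such a polynomial has $O(\lambda^{n/2})$ components \cite{Warren}, so \eqref{eq:CH} holds.
\end{proof}

\section{Proof of Theorem \ref{Thm:General}}

\subsection{The model on a Carnot group}

Let $G$ be a non-abelian Carnot group with sub-Laplacian $\widehat P$, dilations $\delta_L$ and Carnot--Carath\'eodory distance $\widehat d$. It need not have a lattice. Write $X^I$ for a word, possibly empty, in the horizontal left-invariant fields. Let $\B_\Lambda$ be the space of smooth real functions $f$ on $G$ such that for every $I$ there is $C_I$ with
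$$\sup|X^I\widehat P^{\,j}f|\le C_I\Lambda^j\qquad\text{for all }j\ge0.$$

Choose a basis of $\g$ consisting of homogeneous vectors with non-decreasing weights $w_i$. Each $G_i$ is then a Carnot group. By a change of $E_1,\dots,E_b$, we may assume that the form $\omega$ of $H=G_{b+1}$ takes even integer values on these vectors and that $E_b\notin\ker\omega$. The basis is then adapted. Moreover, $\Gamma_H=\exp(\Z E_1+\dots+\Z E_{b+1})$ is a lattice in $H$ with compatible basis $E_1,\dots,E_{b+1}$.

\begin{prop}\label{Prop:Model}
There exist $C$ and a set $S\subset G$ such that:
\begin{enumerate}
\item distinct points of $S$ are at distance at least $1/C$, and every point of $G$ is within distance $C$ of $S$;
\item for every even $R$ and every $i$, the space $\B_{CR^2}$ attains the degree $D_i$ of \eqref{eq:degrees} in the $i$-th variable along $S$.
\end{enumerate}
\end{prop}

\begin{proof}
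Apply Proposition \ref{Prop:Degrees} to $\Gamma_H\backslash H$, and let $S_{b+1}=\Gamma_Hp$ be the resulting orbit. For $i>b+1$, choose a lift $\tilde p\in G_i$ of each $p\in S_{i-1}$, and let
$$S_i=\{\tilde p\exp(jE_i)\mid p\in S_{i-1},\ j\in\Z\}.$$
The projection $G_i\to G_{i-1}$ does not increase distances, and horizontal curves lift to curves of the same length. By induction, each $S_i$ has property (1). Put $S=S_n$.

Elements of $\F_\Lambda$ on $\Gamma_H\backslash H$ lift to elements of $\B_\Lambda$. This proves (2) for $i\le b+1$. Let $i>b+1$. As in the proof of Proposition \ref{Prop:Degrees}, it suffices to find, for each integer $0\le\nu\le R^{w_i}$, a function $u$ on $G_i$ such that
\begin{equation}\label{eq:interpolation}
\re u,\ \im u\in\B_{CR^2},\qquad E_iu=2\pi\mathrm i\nu u,\qquad u=1\ \text{ on }S_i.
\end{equation}

We work on $G_i$. By Hulanicki's theorem \cite{Hulanicki}, for $\chi\in C_c^\infty(\R)$ the operator $\chi(\widehat P)$ is right convolution with a Schwartz function $k_\chi$. Choose $\chi$ with $\chi(0)=1$, so that $\int k_\chi=1$, and choose $\chi'\in C_c^\infty(\R)$ equal to $1$ on the support of $\chi$. Let $k$ be a left translate of $k_\chi$ with $\int_\R k(\exp tE_i)\,dt\ne0$. Then $k*k_{\chi'}=k$. Define
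$$v_\tau(x)=\int_\R k(x\exp tE_i)\,e^{-2\pi\mathrm i\tau t}\,dt.$$
There is $c>0$ such that $|v_\tau(\mathrm{id})|\ge c$ for $|\tau|\le c$. Put $L=C_1R$ with $C_1$ large, $\tau=\nu L^{-w_i}$ and $v=(v_\tau\circ\delta_L)/v_\tau(\mathrm{id})$. Then $v(\mathrm{id})=1$ and $E_iv=2\pi\mathrm i\nu v$. Furthermore,
$$|v(x)|\le C_l(1+L|\bar x|)^{-l}\qquad\text{for every }l,$$
where $|\bar x|$ is the distance from the projection of $x$ to the identity in $G_{i-1}$, and $C_l$ is independent of $\nu$ and $L$.

The set $S_{i-1}$ is separated. So, if $C_1$ is large, the matrix $\big(v(\tilde p^{-1}\tilde p')\big)_{p,p'\in S_{i-1}}$ is within $\frac12$ of the identity as an operator on $\ell^\infty$. Hence there are bounded coefficients $c_p$ for which the bounded function
$$u(x)=\sum_{p\in S_{i-1}}c_p\,v(\tilde p^{-1}x)$$
has the last two properties in \eqref{eq:interpolation}.

Let $k'$ be the kernel of $\chi'(L^{-2}\widehat P)$. Left translations and central translations commute with right convolution, so $u=u*k'$. Since the kernels of functions of $\widehat P$ commute with one another,
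$$X^I\widehat P^{\,j}u=u*(\widehat Pk')^{*j}*X^Ik'.$$
By scaling, $\|\widehat Pk'\|_{L^1}=C_2L^2$ with $C_2$ independent of $L$. This gives the first property in \eqref{eq:interpolation}.
\end{proof}

\subsection{Transplantation}

Let $M$ be as in Theorem \ref{Thm:General} and let $d$ be its Carnot--Carath\'eodory distance. We use three standard facts.

\begin{enumerate}
\item[(a)] \emph{Nilpotent approximation} \cite{Bellaiche}. For each $x\in M$ there is a Carnot group $G_x$ of dimension $n$, step $s$ and homogeneous dimension $Q$, and a local diffeomorphism $\Phi_x:(G_x,\mathrm{id})\to(M,x)$ given by privileged coordinates. Put $\Phi_{x,\epsilon}=\Phi_x\circ\delta_\epsilon$. As $\epsilon\to0$, the coefficients of $\epsilon^2\Phi_{x,\epsilon}^*P$ converge to those of $\widehat P$ in $C^\infty_{loc}$, and $\epsilon^{-1}\Phi_{x,\epsilon}^*d$ converges to $\widehat d$ locally uniformly.
\item[(b)] \emph{Volume of balls} \cite{NSW}. For $r$ at most the diameter of $M$, $cr^Q\le\mu(B(x,r))\le Cr^Q$.
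\item[(c)] \emph{Heat kernel bound} \cite{JSC}. For $t\le1$, $p_t(x,y)\le Ct^{-Q/2}e^{-d(x,y)^2/Ct}$. Consequently $p_t\le C$ for $t\ge1$.
\end{enumerate}

The groups $G_x$ vary with $x$. To avoid questions of uniformity and measurability, we use the outer measure $\mu^*$, which is continuous along increasing unions. We write $\widehat B(r)$ for the ball of radius $r$ about the identity of $G_x$.

\begin{proof}[Proof of Theorem \ref{Thm:General}]
\emph{Step 1: the model functions.} Since $s\ge2$, Proposition \ref{Prop:Model} applies to each $G_x$. Denote the resulting set by $S_x$. There exist $K\geq1$ and $M_0\subset M$ with $\mu^*(M_0)>0$ such that, for $x\in M_0$, the proposition holds with $C=K$, and $\widehat B(r)$ contains at least $r^Q/K$ points of $S_x$ whenever $r\ge K$. From now on $c$ and $C$ denote positive constants which depend only on $(M,\xi,g,\mu)$, $M_0$ and $K$.

Fix an even $R$ and put $\Lambda=KR^2$. For $x\in M_0$, Lemma \ref{Lem:Cluster} gives a function $f_x\in\B_\Lambda$ on $G_x$ with the following property. For each $p\in S_x$, the closed ball of radius $\frac1{10K}$ about $p$ contains $2^{-n}R^{Q+1}$ disjoint boxes, such that $f_x\ge1$ on the boundary of each box and $f_x\le-1$ at a point inside it. We call these balls \emph{clusters}.

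\emph{Step 2: cutting off.} We pass three times to a subset of $M_0$, keeping its outer measure greater than $\frac12\mu^*(M_0)$.

First, we arrange that $\sup|\widehat P^{\,j}f_x|\le B\Lambda^j$ for all $j\geq0$, with a common constant $B$. Fix an integer $J\ge Q$, which will be specified in Step 4 in terms of $B$ and $R$.

Next, let $0\le\chi_x\le1$ be a smooth function supported in $\widehat B(3)$ and equal to $1$ on $\widehat B(2)$. Put $f_{x,r}=(\chi_x\circ\delta_{1/r})f_x$. Every horizontal derivative falling on the cut-off gains a factor $1/r$. So we can arrange that $\sup|\widehat P^Jf_{x,r}|\le2B\Lambda^J$, with a common $r\ge K$.

Finally, by (a) we can arrange that the following holds for all $\epsilon\le\epsilon_0$, with a common $\epsilon_0$. The function $F_x=f_{x,r}\circ\Phi_{x,\epsilon}^{-1}$ is well defined, is supported in $B(x,4r\epsilon)$, and satisfies
$$\sup|(\epsilon^2P)^JF_x|\le3B\Lambda^J.$$
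The images of the clusters centred in $\widehat B(r)$ lie in $B(x,4r\epsilon)$, at mutual distances at least $\frac\epsilon{2K}$. Denote the final subset by $M_1$.

\emph{Step 3: patching.} Given a large $\lambda$, define $\epsilon$ by $\epsilon^2=2\Lambda/\lambda$. Choose a maximal $10r\epsilon$-separated subset of $M_1$. By (b), it has at least $c(r\epsilon)^{-Q}$ points. Let $F$ be the sum of the functions $F_x$ over these points. Their supports are disjoint, so
$$|F|\le B,\qquad|(P/\lambda)^JF|\le3B\,2^{-J}.$$
We have obtained $\mathcal N\ge c\epsilon^{-Q}$ clusters in $M$, at mutual distances at least $\frac\epsilon{2K}$.

\emph{Step 4: projecting.} Let $f$ be the orthogonal projection of $F$ to $\F_\lambda$. Put $e=F-f$ and $v=(1+P/\lambda)^Qe$. Since $(1+t)^Q\le2^Qt^J$ for $t\ge1$, the spectral theorem gives $\|v\|_{L^2}\le CB\,2^{-J}$. The operator $(1+P/\lambda)^{-Q}$ has the kernel
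$$\mathcal K(y,y')=\frac1{(Q-1)!}\int_0^\infty\tau^{Q-1}e^{-\tau}p_{\tau/\lambda}(y,y')\,d\tau,$$
which is non-negative and has integral one in $y'$. By Jensen's inequality,
$$e(y)^2\le\int\mathcal K(y,y')\,v(y')^2\,d\mu(y').$$
Let $y_i$ be a point of the $i$-th cluster at which $|e|$ is maximal. These points are $\frac\epsilon{2K}$-separated, so (b) and (c) give $\sum_ip_t(y_i,y')\le C(t^{-Q/2}+\epsilon^{-Q})$. Thus $\sum_i\mathcal K(y_i,y')\le C\Lambda^{Q/2}\epsilon^{-Q}$, and
$$\sum_ie(y_i)^2\le C\Lambda^{Q/2}B^24^{-J}\mathcal N.$$
We specify $J$ by requiring that $C\Lambda^{Q/2}B^24^{-J}\le\frac18$. Then $|e|\le\frac12$ on at least half of the clusters. Each box in such a cluster contains a nodal domain of $f$ on which $\max|f|\ge\frac12$. The number of these domains is at least
$$c\,\epsilon^{-Q}R^{Q+1}\ge c'R\,\lambda^{\frac Q2}.$$
Moreover $\|f\|_{L^2}\le B\mu(M)^{1/2}$. Hence $\mm_\delta(\lambda)\ge c'R\lambda^{Q/2}$ for $\delta=(3B\mu(M)^{1/2})^{-1}$ and all large $\lambda$. As $c'$ does not depend on $R$, the theorem follows.
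\end{proof}

\section{Proof of Theorem \ref{Thm:Sol}}

\subsection{Separation of variables}

Let $\xi=(\xi_1,\xi_2)$ be a non-zero vector of the dual lattice $\mathcal L^*$. Then $\xi_1\xi_2\ne0$, since otherwise the vectors $A^j\xi\in\mathcal L^*$ would accumulate at zero. On functions of the form $\phi(z)\cos2\pi\langle\xi,v\rangle$, the operator $P$ acts as
$$P_\xi=-\frac{d^2}{dz^2}+\kappa\cosh2(z-z_0)+\kappa',\qquad\kappa=8\pi^2\sqrt{\alpha\gamma}\,|\xi_1\xi_2|,$$
for suitable constants $z_0$ and $\kappa'$. Replacing $\xi$ by a multiple, we assume that $\sqrt{2\kappa}\,h^2\ge10$. We keep $\xi$ fixed from now on.

Let $\phi_1,\phi_2,\dots$ be the real eigenfunctions of $P_\xi$ on $L^2(\R)$, in increasing order of eigenvalues. Together with their derivatives, they decay faster than any exponential. For $\phi$ in their span, put
$$\Theta_\phi(v,z)=\sum_{j\in\Z}\phi(z+jh)\cos2\pi\langle A^j\xi,v\rangle.$$
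This is a smooth function on $M_A$, and $P\Theta_\phi=\Theta_{P_\xi\phi}$, compare \cite[Section 5]{BDV}.

Let $\mathfrak l(\lambda)$ be the number of eigenvalues of $P_\xi$ not exceeding $\lambda$. Fix $0<\varepsilon<1$. On the interval $|z-z_0|\le\frac12\log(\varepsilon\lambda/\kappa)$, the potential is at most $\varepsilon\lambda+\kappa'$. Dirichlet bracketing on this interval, followed by letting $\varepsilon\to0$, gives
\begin{equation}\label{eq:count}
\liminf_{\lambda\to\infty}\frac{\mathfrak l(\lambda)}{\sqrt\lambda\,\log\lambda}\ge\frac1\pi.
\end{equation}

\subsection{Cancelling the low modes}

We need the following result.

\begin{thrm}[{\cite[Theorem 6.1]{BL}}]\label{Thm:BL}
Let $\Omega\subset\R^l$ be open and convex, let $a>0$, and let $U$ be a smooth potential such that $U(z)-a^2|z|^2$ is convex. If $\psi>0$ is the Dirichlet ground state of $-\Delta+U$ on $\Omega$, then $\log\psi+\frac a2|z|^2$ is concave.
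\end{thrm}

\begin{lem}\label{Lem:Fermion}
For every $\ell\ge1$ there exists $\phi\in\Span(\phi_1,\dots,\phi_{2\ell+1})$ such that the numbers $c_j=\phi(z_0+(j+\frac12)h)$ have the following properties:
\begin{enumerate}
\item $c_{-1-j}=c_j$ for all $j$, and $c_j=0$ for $0\le j<\ell$;
\item there are distinct $j_0,j_1\ge\ell$ with
$$c_{j_0}=1,\qquad0\le c_{j_1}\le1,\qquad\sum_{j\ge\ell,\ j\ne j_0,j_1}|c_j|\le\frac1{100}.$$
\end{enumerate}
\end{lem}

\begin{proof}
After a translation we may assume that $z_0=0$. Let $l=2\ell+1$ and
$$\mathcal D(z_1,\dots,z_l)=\det\big(\phi_i(z_j)\big)_{1\le i,j\le l}.$$
Consider the sum of $l$ copies of $P_\xi$, one in each variable. The function $\mathcal D$ has the lowest eigenvalue among its antisymmetric eigenfunctions. Restriction identifies the antisymmetric problem with the Dirichlet problem on the convex chamber $\{z_1<\dots<z_l\}$. So $\mathcal D$ is the Dirichlet ground state of this chamber, and we may assume that it is positive there. This is Gelfand's observation. Since $\kappa\cosh2z-2\kappa z^2$ is convex, Theorem \ref{Thm:BL} applies with $a=\sqrt{2\kappa}$.

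Let $z_1<\dots<z_{2\ell}$ be the points $(j+\frac12)h$, $-\ell\le j<\ell$, and put $\phi(z)=\mathcal D(z_1,\dots,z_{2\ell},z)$. This function vanishes at $z_1,\dots,z_{2\ell}$. It is also even. Indeed, $\phi_i$ has parity $(-1)^{i-1}$, so negating all the variables multiplies $\mathcal D$ by $(-1)^\ell$, and reversing the order of $z_1,\dots,z_{2\ell}$ does the same. This proves (1).

For $z>z_{2\ell}$, the function $\phi$ is positive and $\log\phi+\frac a2z^2$ is concave. Hence the second differences of the sequence $(\log c_j)_{j\ge\ell}$ are at most $-ah^2\le-10$. Let $c_{j_0}$ be the largest of the $c_j$, $j\geq\ell$, and normalize $\phi$ so that $c_{j_0}=1$. Let $c_{j_1}$ be the larger of its two neighbours. The other neighbour is at most $e^{-5}$. A term with $j\ge\ell$ and $|j-j_0|=r\ge2$ is at most $e^{-10(r-1)}$. The sum of these bounds is less than $\frac1{100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sol}]
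Let $\lambda$ be large, let $\ell$ be maximal with $2\ell+1\le\mathfrak l(\lambda)$, and let $\phi$ be given by Lemma \ref{Lem:Fermion}. Then $\Theta_\phi\in\F_\lambda$. Put $z_*=z_0+\frac h2$ and, for $r=0,1$,
$$\theta_r(v)=2\pi\langle A^{j_r}\xi,v\rangle,\qquad\theta_r'(v)=2\pi\langle A^{-1-j_r}\xi,v\rangle.$$
These are homomorphisms $T^2\to\R/2\pi\Z$. Writing $\sigma=c_{j_1}\in[0,1]$, we have
$$\big|\Theta_\phi(\cdot,z_*)-\cos\theta_0-\cos\theta_0'-\sigma(\cos\theta_1+\cos\theta_1')\big|\le\frac1{50}.$$
The map $(\theta_0,\theta_0')$ is a covering of degree
$$d=2\,|\xi_1\xi_2|\operatorname{Area}(T^2)\sinh\big((2j_0+1)h\big)\ge c\,e^{(2\ell+1)h}.$$
The preimage of the square $(-\pi,\pi)^2$ consists of $d$ disjoint open cells, each containing one point of the kernel of this covering. On the boundaries of the cells $\cos\theta_0+\cos\theta_0'\le0$, and hence $\Theta_\phi(\cdot,z_*)\le2\sigma+\frac1{50}$.

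Divide $(\R/2\pi\Z)^2$ into $64$ squares of side $\frac\pi4$. At least $d/64$ points of the kernel are sent to the same square by $(\theta_1,\theta_1')$. Subtracting one of them from all of them, we get at least $d/64$ points of the kernel with $|\theta_1|,|\theta_1'|\le\frac\pi4$. At these points
$$\Theta_\phi(\cdot,z_*)\ge2+\sqrt2\,\sigma-\tfrac1{50}>2\sigma+1.$$

Thus, on the fibre $\{z=z_*\}$, the function $F=2\sigma+\frac12-\Theta_\phi$ is positive on the boundaries of all the cells and negative somewhere in at least $d/64$ of them. By continuity, it remains positive on these boundaries for $|z-z_*|\le\eta$, for some $0<\eta<\frac h2$. If $K$ is large enough, the function
$$f=F+K\Big(1-\cos\frac{2\pi(z-z_*)}h\Big)\in\F_\lambda$$
is also positive on the two fibres $\{z=z_*\pm\eta\}$. So $f$ is positive on the boundary of each set $\text{cell}\times(z_*-\eta,z_*+\eta)$, and at least $d/64$ of these disjoint sets contain a nodal domain of $f$. We conclude that $\mm(\lambda)\ge c\,e^{h\,\mathfrak l(\lambda)}$, and the theorem follows from \eqref{eq:count}.
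\end{proof}

\section{Proof of Theorem \ref{Thm:Upper}}

A \emph{Pfaffian chain} on an open box in $\R^n$ is a finite sequence of real-analytic functions $g_1,\dots,g_r$ such that every first-order partial derivative of $g_j$ is a polynomial in the coordinates and $g_1,\dots,g_j$. We use Khovanskii's bound \cite{Khovanskii}, see also \cite[Section 3]{GV}. For a fixed chain there is $C$ such that, if $f$ is a polynomial of degree $D\geq1$ in the coordinates and the chain, then $\{f\ne0\}$ has at most $CD^C$ components in the box.

Call a germ \emph{Pfaffian} if its real and imaginary parts are polynomials in the coordinates and some chain. Pfaffian germs form a ring. This ring is closed under division by non-vanishing elements and under taking primitives of closed $1$-forms with Pfaffian coefficients. It is also closed under exponentiation, since sines and cosines are locally rational in the tangent of a half-angle.

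\begin{proof}[Proof of Theorem \ref{Thm:Upper}]
Let $\exp Z$ generate the centre of $\Gamma$. We can write $P=-X^2-Y^2-\sigma Z^2$ with $\sigma\ge0$, $[X,Y]=-\kappa Z$ and $\kappa>0$. The manifold $N$ is a circle bundle over an elliptic curve $\mathcal C$. We choose its flat complex coordinate $w$ so that $D=\frac12(X-\mathrm iY)$ projects to $\partial_w$.

Functions with $Zu=2\pi\mathrm i\nu u$ are sections of $L^\nu$, for a line bundle $L$ on $\mathcal C$ with holomorphic structure $\bar D$. For $\nu>0$, on this space
$$[D,\bar D]=\pi\kappa\nu,\qquad P=-4D\bar D+2\pi\kappa\nu+4\pi^2\sigma\nu^2.$$
By the usual harmonic oscillator argument, the space is spanned by the eigenfunctions $D^\ell u$ with $\bar Du=0$. Their eigenvalues are $2\pi\kappa\nu(2\ell+1)+4\pi^2\sigma\nu^2$. Hence $\F_\lambda$ is spanned by real and imaginary parts of such functions with $\nu,\ell\le C\lambda$, together with trigonometric polynomials on $\mathcal C$ of degree $O(\sqrt\lambda)$.

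Fix a point of $N$ lying over $w_0\in\mathcal C$. Choose a meromorphic section $e$ of $L$ which is finite and non-zero at $w_0$, and let $\Sigma$ be the set of its zeros and poles. Regard $e$ as a function on $N$. The function
$$\zeta=De/e=\partial_w\log|e|^2$$
is defined on $\mathcal C\setminus\Sigma$. Its derivative $\partial_{\bar w}\zeta$ is constant, so $\partial_w\zeta$ is an elliptic function, with double poles on $\Sigma$. If $u$ is a holomorphic section of $L^\nu$, induction on $\ell$ gives
$$D^\ell u=e^\nu\sum_{j\le\ell}r_j\zeta^j,$$
where the $r_j$ are elliptic functions with poles only on $\Sigma$, of order $O(\nu+\ell)$. A divisor of degree at least three on an elliptic curve is projectively normal. Applying this to $3\Sigma$, we see that the $r_j$ are polynomials of degree $O(\nu+\ell)$ in finitely many fixed elliptic functions which are regular at $w_0$.

Near the chosen point, every $f\in\F_\lambda$ is therefore a polynomial of degree $O(\lambda+1)$ in the real and imaginary parts of a fixed finite list of functions. The list consists of these elliptic functions, $\zeta$, $e$, and two characters of $\mathcal C$.

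We check that all of them are Pfaffian in suitable coordinates. Choose $w_1$ such that $2(w_0-w_1)$ is not a period, and put $t=\wp(w-w_1)$ and $t'=\wp'(w-w_1)$. Then $(\re t,\im t,\arg e)$ are local coordinates on $N$. We have $t'^2=q(t)$ for a cubic $q$ which is non-zero at our point. So $t'$ is the exponential of a primitive of $dq/2q$, and is Pfaffian. An elliptic function which is regular at $w_0$ is a quotient of polynomials in $t,t'$ whose denominator does not vanish at $w_0$, and is also Pfaffian. The identities
$$dw=\frac{dt}{t'},\qquad d\zeta=\partial_w\zeta\,dw+\partial_{\bar w}\zeta\,d\bar w,\qquad d\log|e|^2=2\re(\zeta\,dw)$$
then show in turn that $w$, the characters, $\zeta$ and $e=|e|\exp(\mathrm i\arg e)$ are Pfaffian.

Thus every point of $N$ lies in a coordinate box, independent of $\lambda$, in which $\{f\ne0\}$ has at most $C(\lambda+1)^C$ components for all $f\in\F_\lambda$. Finitely many such boxes cover $N$, which finishes the proof.
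\end{proof}

\end{document}
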